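\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sgn}{sgn}

\title{Vertex Sparsifiers and Sheared Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{A cut-sparsifier replaces a graph by a graph on its $k$ terminals alone,
while approximately preserving the minimum cut between each set of terminals and
the remaining ones. Charikar, Leighton, Li and Moitra showed that the
approximation factor must sometimes be $\Omega(\log^{1/4}k)$. We give a one-page
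proof of their theorem. It uses an explicit unweighted graph, counts the edges in
one family of cuts and the edge-disjoint paths across another, and compares the
two counts by Khintchine's inequality.}

\emph{The graph is built from a matrix of signs. With a smaller matrix, the same
proof gives $\Omega(\sqrt{\log k/\log\log k})$. This improves the previous best
lower bound of $\Omega(\sqrt{\log k}/\log\log k)$, which relied on Banach space
theory.}
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $G=(V,E)$ be a capacitated graph with a set $K\subset V$ of $k$ terminals.
Moitra \cite{M} asked for a graph $H$ on the vertex set $K$ in which every cut
$(A,K-A)$ has capacity between $1$ and $\alpha$ times that of the minimum cut
separating $A$ from $K-A$ in $G$. Such an $H$ is a cut-sparsifier of quality
$\alpha$. Solving a partitioning problem on $H$ in place of $G$ costs a factor
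$\alpha$, and yields guarantees that depend only on $k$.

Quality $O(\log k/\log\log k)$ can always be achieved \cite{M}. Naor \cite{N},
building on \cite{MM} and \cite{CNR}, recently improved this to
$O(\sqrt{\log k})$. Our subject is lower bounds, and we address two questions:

\begin{enumerate}
\itemsep=0pt
\item Can the lower bound of \cite{CLLM} be proved by elementary counting?
\item Can such a proof come close to $\sqrt{\log k}$?
\end{enumerate}

A single construction answers both. All logarithms are in base $2$.

\subsection{Super-Constant Lower Bounds}

We first reprove the main lower bound of Charikar, Leighton, Li and Moitra
\cite[Theorem 1]{CLLM}, with an explicit constant.

\begin{theorem}\label{thm:lower}
For infinitely many $k$, there is a graph with $k$ terminals all of whose
cut-sparsifiers have quality at least $\frac1{12}\log^{1/4}k$.
\end{theorem}

We know of two earlier approaches. The proof in \cite{CLLM} attaches a terminal
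to each node of a hypercube. It symmetrizes the sparsifier, estimates how often
edges of each length cross the majority cut and the sub-cube cuts of every
dimension, and adds the resulting inequalities with suitable weights. It also
needs the value of the minimum cut for majority, up to a constant factor.

Makarychev and Makarychev \cite{MM} identify the best possible quality with a
Lipschitz extension constant of $\ell_1$, and pass to linear operators by the
method of Johnson and Lindenstrauss \cite{JL}. As Johnson and Schechtman pointed
out to them, a factorization theorem from \cite{FJS} then gives
$\Omega(\sqrt{\log k}/\log\log k)$. This is the best previous lower bound (see
\cite{N}).

Our proof needs no symmetrization, isoperimetry, random walk estimate, duality
or linearization, and it relies on no outside result beyond H\"older's
inequality. It also gives a stronger bound, which is within a factor
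$O(\sqrt{\log\log k})$ of optimal by \cite{N}.

\begin{theorem}\label{thm:improved}
For infinitely many $k$, there is a graph with $k$ terminals all of whose
cut-sparsifiers have quality at least $\frac1{23}\sqrt{\log k/\log\log k}$.
\end{theorem}

Our graphs have many more non-terminals than the hypercube example, which the
theorems allow. For completeness, Appendix~\ref{sec:cube} gives a separate short
proof for the original graph of \cite{CLLM}.

\subsection{Techniques and Related Work}

Place the terminals in $\mathbb Z^n$, and cut them by all hyperplanes orthogonal
to a vector $u$. In any graph $H$ on the terminals, the total capacity of these
cuts has the form $\sum w(x,y)\,|\ip{u}{x-y}|$. By Khintchine's inequality, any
such expression is $\Omega(\sqrt n)$ times as large for an average sign vector as
for an average coordinate vector. We build a graph $G$ in which sign vectors cost
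no more than coordinate vectors, up to a constant. No $H$ can then imitate $G$
within a factor $o(\sqrt n)$.

The plan of playing cheap cuts against expensive ones comes from \cite{CLLM} and
\cite{MM}. The geometry behind our graph is the classical fact that the span of
independent signs is badly complemented in $L_1$. Subspaces of this kind also
underlie the approach through \cite{JL,FJS,MM}. A related contrast appears in the
homogenization of Ising systems: translation-invariant interactions produce only
$L_1$ norms as surface tensions \cite{BC}, whereas periodic ones produce more
general norms \cite{BK}. The facts in Section~\ref{sec:prelim} are standard. Our
contribution is the graph in Section~\ref{sec:lb} and its analysis.

\section{Cut Sparsifiers}\label{sec:prelim}

For $U\subset V$, let $h(U)$ be the capacity of the cut $(U,V-U)$ in $G$. For
$A\subset K$, let $h_K(A)=\min\{h(U):U\cap K=A\}$.

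\begin{definition}
Let $H$ be a graph on $K$ with capacities $w(x,y)\ge0$ and cut function $h'$. It
is a cut-sparsifier of quality at most $\alpha$ if
$h_K(A)\le h'(A)\le\alpha\,h_K(A)$ for every $A\subset K$.
\end{definition}

\begin{fact}\label{fact:threshold}
Let $\phi$ be an integer-valued function on the nodes of a graph with capacities
$c$. Then the capacities of the cuts $\{\phi\le\tau\}$, $\tau\in\mathbb Z$, add
up to $\sum_{\{u,v\}}c(u,v)\,|\phi(u)-\phi(v)|$.
\end{fact}

\begin{proof}
The edge $\{u,v\}$ crosses exactly $|\phi(u)-\phi(v)|$ of these cuts.
\end{proof}

Call a matrix with entries $\pm1$ \emph{$4$-wise independent} if, in a uniformly
random row, any four or fewer entries are independent uniform signs. An example
is the $2^n\times n$ matrix that lists all sign vectors. We use Khintchine's
inequality in the following form, with the usual fourth moment proof (see
\cite{B}).

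\begin{fact}\label{fact:khintchine}
If $s$ is a uniformly random row of a $4$-wise independent matrix with $n$
columns, then $\|u\|_1\le\sqrt{3n}\;\E|\ip su|$ for all $u\in\mathbb R^n$.
\end{fact}

\begin{proof}
Let $X=\ip su$. Expanding gives $\E X^2=\|u\|_2^2$ and $\E X^4\le3\|u\|_2^4$. By
H\"older's inequality $(\E X^2)^3\le(\E|X|)^2\,\E X^4$, so
$\|u\|_2\le\sqrt3\,\E|X|$. Finally, $\|u\|_1\le\sqrt n\,\|u\|_2$.
\end{proof}

\section{Lower Bounds for Cut Sparsifiers}\label{sec:lb}

Fix a $4$-wise independent $N\times n$ matrix $S$ with rows $s_1,\dots,s_N$, and
set
\[
R=4N,\qquad L=2nR,\qquad M=L^nR^N .
\]
The terminals of $G$ are the boundary points of the box $[L]^n$, that is, the
points with some coordinate equal to $1$ or $L$. Their number satisfies
$2^n\le k\le2nL^{n-1}=L^n/R$. The non-terminals are the $M$ pairs
$(x,z)\in[L]^n\times[R]^N$. We include each of the following edges, with capacity
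$1$, whenever both of its ends exist:
\begin{itemize}
\itemsep=0pt
\item a \emph{shear edge} from $(x,z)$ to $(x+e_i,\;z-Se_i)$, for $i\in[n]$;
\item a \emph{grid edge in direction $j$} from $(x,z)$ to $(x,\;z+e_j)$, for
$j\in[N]$;
\item a \emph{terminal edge} from $(x,z)$ to $x$, for $x\in K$.
\end{itemize}
Shear edges are chosen so that they preserve the vector $Sx+z$.

Let $H$ be a cut-sparsifier for $G$ of quality at most $\alpha$. For
$u\in\mathbb Z^n$ define
\[
\cost(u)=\sum_{\{x,y\}\subset K}w(x,y)\,|\ip u{x-y}|
=\sum_{\tau\in\mathbb Z}h'\big(\{x\in K:\ip ux\le\tau\}\big),
\]
where the second equality is Fact~\ref{fact:threshold}.

\subsection{Sign Vectors are Cheap}

\begin{lemma}\label{lem:cheap}
For every $j\in[N]$, $\cost(s_j)\le2\alpha M$.
\end{lemma}

\begin{proof}
Let $\phi(x)=\ip{s_j}x$ on terminals and $\phi(x,z)=\ip{s_j}x+z_j$ on
non-terminals. Every $U\subset V$ satisfies $h'(U\cap K)\le\alpha\,h(U)$. Summing
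over the sets $U=\{\phi\le\tau\}$ gives
\[
\cost(s_j)\le\alpha\sum_{\{u,v\}\in E}|\phi(u)-\phi(v)| .
\]
Shear edges contribute nothing. Among grid edges only those in direction $j$
contribute; there are at most $M$ of them and each contributes $1$. The $kR^N$
terminal edges contribute at most $R$ each, and $kR^N\cdot R\le M$.
\end{proof}

\subsection{Coordinate Vectors are Expensive}

\begin{lemma}\label{lem:expensive}
For every $i\in[n]$, $\cost(e_i)\ge\frac7{16}M$.
\end{lemma}

\begin{proof}
For each pair $(x,z)$ with $x_i=1$ and $z\in\{2,\dots,R-1\}^N$ we define a path.
It goes from the terminal $x$ to $(x,z)$, makes $L-1$ rounds, and then steps to
the terminal $x+(L-1)e_i$. A round that starts at $(y,z)$ takes the shear edge to
$(y+e_i,\,z-Se_i)$. It then restores the coordinates of $z$ by grid edges, in the
order $j=1,\dots,N$, and ends at $(y+e_i,z)$. The second component always stays
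within $1$ of $z$ in each coordinate, so the path lies in $G$.

These paths are edge-disjoint, because any edge of a path determines $(x,z)$. It
determines $x$, since the first component changes only in coordinate $i$. For a
terminal edge we read $z$ from the non-terminal end, and for a shear edge from
the end whose first component has the smaller $i$th coordinate. A grid edge in
direction $j$ is traversed by adding $S_{ji}e_j$. This identifies the end at
which the path arrives, and there the second component is
$z-\sum_{l>j}S_{li}e_l$.

Hence there are $L^{n-1}(R-2)^N$ edge-disjoint paths from terminals with $x_i=1$
to terminals with $x_i=L$. For each $\tau=1,\dots,L-1$, the set
$A=\{x\in K:x_i\le\tau\}$ therefore has $h'(A)\ge h_K(A)\ge L^{n-1}(R-2)^N$.
Since $L\ge8$ and $(1-2/R)^N\ge1-2N/R=\frac12$,
\[
\cost(e_i)\ge(L-1)L^{n-1}(R-2)^N
=M\Big(1-\frac1L\Big)\Big(1-\frac2R\Big)^N\ge\frac7{16}M.\qedhere
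\]
\end{proof}

\subsection{Comparing the Two Families}

Apply Fact~\ref{fact:khintchine} to the vector $x-y$ for each edge of $H$. With
Lemmas~\ref{lem:expensive} and~\ref{lem:cheap} this gives
\[
\frac7{16}\,nM\le\sum_{i=1}^n\cost(e_i)=\sum_{\{x,y\}}w(x,y)\,\|x-y\|_1
\le\frac{\sqrt{3n}}N\sum_{j=1}^N\cost(s_j)\le2\sqrt{3n}\,\alpha M .
\]
Thus $\alpha\ge7\sqrt n/(32\sqrt3)$. Recalling that $k\le L^n$, we have shown
\begin{equation}\label{eq:main}
\alpha\ge\frac{\sqrt n}8,\qquad\text{where}\qquad n\le\log k\le n\log(8nN).
\end{equation}

\begin{restated}{thm:lower}
For infinitely many $k$, there is a graph with $k$ terminals all of whose
cut-sparsifiers have quality at least $\frac1{12}\log^{1/4}k$.
\end{restated}

\begin{proof}
Let $S$ list all $N=2^n$ sign vectors. Then $8nN\le2^{4n}$, so \eqref{eq:main}
gives $\log k\le4n^2$ and $\alpha\ge\log^{1/4}k/(8\sqrt2)$. Also $k\to\infty$ as
$n\to\infty$.
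\end{proof}

\section{Improved Lower Bounds via Limited Independence}

In \eqref{eq:main}, the number of rows of $S$ affects only the number of
terminals. So we can improve the bound by using the standard small $4$-wise
independent sample space \cite{J}.

\begin{restated}{thm:improved}
For infinitely many $k$, there is a graph with $k$ terminals all of whose
cut-sparsifiers have quality at least $\frac1{23}\sqrt{\log k/\log\log k}$.
\end{restated}

\begin{proof}
Let $n\ge2$ be a power of two, let $F$ be the field with $n$ elements, and let
$\chi:F\to\{-1,+1\}$ take each value $n/2$ times. Index the rows of $S$ by the
$N=n^4$ polynomials $p\in F[t]$ of degree at most $3$, index the columns by
$a\in F$, and put $S_{p,a}=\chi(p(a))$. By interpolation, the values of a random
$p$ at any four or fewer distinct points are independent and uniform. So $S$ is
$4$-wise independent. Now \eqref{eq:main} gives
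\[
\log k\le n\log(8n^5)\le8n\log n\le8n\log\log k ,
\]
and hence $\alpha\ge\frac18\sqrt{\log k/(8\log\log k)}$. As $8\sqrt8<23$, the
theorem follows.
\end{proof}

We leave open whether the correct bound is $\Theta(\sqrt{\log k})$.

\appendix

\section{The Hypercube Example}\label{sec:cube}

Nothing above depends on this appendix. Here $G$ is the graph of \cite{CLLM}: the
hypercube $Q=\{-1,+1\}^d$ with unit capacities, and a terminal attached to each
node by an edge of capacity $\sqrt d$. Thus $k=2^d$, and we identify $K$ with
$Q$. The singleton, axis and majority cuts below are from \cite{CLLM}, except
that we give the majority Gaussian weights. We use the random hyperplane identity
(see \cite{GW}): if $g\in\mathbb R^d$ is a standard Gaussian vector and
$u,v\ne0$, then
\begin{equation}\label{eq:gw}
\Pr\big[\sgn\ip gu\ne\sgn\ip gv\big]=\angle(u,v)/\pi .
\end{equation}

\begin{proposition}
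Every cut-sparsifier for this graph has quality $\alpha\ge d^{1/4}/8$.
\end{proposition}

\begin{proof}
Let $r(x,y)$ be the fraction of coordinates in which $x$ and $y$ differ. A
singleton has $h_K\le\sqrt d$, and an axis cut $\{x_i=1\}$ has $h_K\le k/2$.
Summing over each family gives
\[
\sum_{\{x,y\}}w(x,y)\le\frac{\alpha k\sqrt d}2,\qquad
\sum_{\{x,y\}}w(x,y)\,r(x,y)\le\frac{\alpha k}2 .
\]
Let $A=\{x:\ip gx>0\}$. By \eqref{eq:gw}, it separates $x$ from $y$ with
probability $\frac2\pi\arcsin\sqrt{r(x,y)}\le\sqrt{r(x,y)}$. So Cauchy--Schwarz
gives $\E\,h'(A)\le\alpha k\,d^{1/4}/2$.

Now let $\ell(x)=\sum_i\sgn(g_i)\,x_i$, so that $\sum_{x\in Q}\ell(x)^2=kd$.
Consider a cut of $G$ that separates $A$ from $K-A$, and let $U\subset Q$ be the
non-terminals on the side of $A$. At least $\sum_{x\in U}\ell(x)$ hypercube edges
leave $U$, because in the $i$th term of this sum the two ends of any edge in
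direction $i$ inside $U$ cancel. Using $t-\sqrt d\le t^2/(4\sqrt d)$, the
capacity of the cut is at least
\[
\sum_{x\in U}\ell(x)+\sqrt d\,|U\triangle A|
\ge\sum_{x\in A}\ell(x)-\sum_{x\in U\triangle A}\big(|\ell(x)|-\sqrt d\big)
\ge\sum_{x\in A}\ell(x)-\frac{k\sqrt d}4 .
\]
Applying \eqref{eq:gw} to $x$ and $x_ie_i$ gives
\[
\E\big[\mathbf 1_{x\in A}\,\sgn(g_i)\,x_i\big]
=\frac12-\frac{\angle(x,x_ie_i)}\pi
=\frac1\pi\arcsin\frac1{\sqrt d}\ge\frac1{\pi\sqrt d}.
\]
Summing over $x$ and $i$, we obtain
$\E\,h_K(A)\ge(\frac1\pi-\frac14)k\sqrt d\ge k\sqrt d/16$. Since
$h_K(A)\le h'(A)$, it follows that $\alpha\ge d^{1/4}/8$.
\end{proof}

\end{document}
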